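\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Unimodality of cutset sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected graph. Its {\em cutset sequence} has $i$th term $C_i$, the number of sets of $i$ edges whose deletion disconnects $G$. This is one of the standard coefficient sequences of the reliability polynomial, which have long been conjectured to be unimodal, and indeed log-concave (Brown and Colbourn, 1994). Huh and Lenz confirmed the conjectures for the $h$-vector and the $f$-vector, using arguments valid for representable matroids. The cutset sequence of a representable matroid need not even be unimodal.

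Here we show that the cutset sequence is unimodal for all but finitely many graphs. For a graph on $n$ vertices, with $n$ large, we show that it is log-concave except possibly among its first $O(\log^6 n)$ non-zero terms, and that it is log-concave throughout if the graph is $9$-edge-connected. The main tool is a bound, valid for every graph, on the size of the last cut to be crossed when the edges arrive in random order.
\end{abstract}

\section{Introduction}

To a connected graph $G$ with $m$ edges we can attach the numbers $C_0, \ldots, C_m$, where $C_i$ counts the {\em cutsets} of size $i$, that is, the sets of $i$ edges whose deletion leaves a disconnected graph. Cutsets are not required to be minimal, so $C_i$ is positive exactly when $\lambda \leq i \leq m$, where $\lambda$ is the edge connectivity of $G$. We call $(C_i)_{i=\lambda}^m$ the {\em cutset sequence} of $G$. For example, the cutset sequence of $K_4$ is $(4,15,6,1)$. (Throughout, $G$ is finite and connected, has $n \geq 2$ vertices, and may have loops and parallel edges. Logarithms are natural.)

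These numbers are basic to the study of network reliability \cite{Colbourn}. If edges fail independently with probability $q$, then the probability that $G$ stays connected is
$$
1-\sum_{i} C_i q^i(1-q)^{m-i} = \sum_i F_i q^i(1-q)^{m-i} = (1-q)^{n-1}\sum_i H_i q^i,
$$
where $F_i=\binom{m}{i}-C_i$ and the last equality defines the $H_i$. A positive sequence $(a_i)$ is {\em unimodal} if it weakly rises and then weakly falls, and {\em log-concave} if it satisfies the stronger condition $a_i^2 \geq a_{i-1}a_{i+1}$. It is an old conjecture that the coefficient sequences of the reliability polynomial have both properties. Brown and Colbourn \cite{BC} studied these conjectures, and showed that every graph has a subdivision for which they hold.

The sequences $(F_i)$ and $(H_i)$ are the $f$-vector and the $h$-vector of the independence complex of the cographic matroid of $G$. Their log-concavity was established by Lenz \cite{Lenz} and Huh \cite{Huh}, whose theorems cover all matroids representable in characteristic zero (see also \cite{AHK}). As far as we know, the case of $(C_i)$ has remained open.

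\begin{prob} \label{prob-main}
Is the cutset sequence of every graph unimodal? Is it log-concave?
\end{prob}

No theorem about general representable matroids can give a positive answer. For a matroid, the analog of $C_i$ counts the sets of size $i$ whose deletion lowers the rank. The direct sum of the uniform matroid $U_{6,16}$ and a coloop is representable over the rationals, and has
$$
C_9=\binom{16}{8}=12870, \qquad C_{10}=\binom{16}{7}=11440, \qquad C_{11}=\binom{17}{6}=12376.
$$
Our main result answers the first question of Problem \ref{prob-main}, up to finitely many graphs.

\begin{thm} \label{thm-unimodal}
There is a constant $m_0$ such that every graph with at least $m_0$ edges has a unimodal cutset sequence.
\end{thm}

For large graphs we also obtain most of the log-concavity inequalities, and all of them when the edge connectivity is not too small.

\begin{thm} \label{thm-lc}
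There are constants $A$ and $n_0$ such that the following hold for every graph with $n \geq n_0$ vertices.

\noindent (Part 1) $C_i^2 \geq C_{i-1}C_{i+1}$ whenever $\lambda + A\log^6 n \leq i < m$.

\noindent (Part 2) If $\lambda \geq 9$, then the whole cutset sequence is log-concave.
\end{thm}

These results fall short of a complete answer to Problem \ref{prob-main} in two ways. The constants $m_0$ and $n_0$, though effective, are much too large for a computer search to be of use. And when $\lambda \leq 8$ we do not decide the first $O(\log^6 n)$ log-concavity inequalities.

\medskip

The valley in the matroid example comes from the abruptness with which a growing random subset of a uniform matroid reaches full rank. The heart of our proof is that a graph cannot become connected so abruptly.

A {\em cut} is the set of edges running between the two classes of a partition of the vertex set into two non-empty classes. Let the edges of $G$ arrive at independent times, each exponentially distributed with mean $1$, and let $T$ be the first time at which the edges that have arrived form a connected spanning subgraph. Just before time $T$ there are two components. We call the cut between them the {\em last cut}, and denote its size by $W$.

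\begin{thm} \label{thm-last}
There is a constant $B$ such that for every graph on $n$ vertices,
$$
\Pr\left(TW > B\log^3 n\right) \leq n^{-40}.
$$
\end{thm}

Note that nothing is assumed about the edge connectivity or the number of edges. In the complete graph $TW$ is typically about $\log n$ \cite{ER}, so the bound is best possible apart from the power of the logarithm.

The closest earlier work on this process comes from algorithms for estimating reliability. The merging of components under exponential arrival times was used for that purpose by Elperin, Gertsbakh and Lomonosov \cite{EGL}, and it is a continuous-time form of the contraction algorithm analyzed by Karger and Stein \cite{KS} and by Harris and Srinivasan \cite{HS}. Karger \cite{Karger} showed that small cuts account for almost all of the probability of disconnection, provided that a minimum cut fails with probability at most a suitable negative power of $n$. We follow his argument in that range. Theorem \ref{thm-last} is what allows us to handle the remaining range.

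\medskip

Section \ref{sec-last} contains the proof of Theorem \ref{thm-last}, and Section \ref{sec-cutsets} the deduction of Theorems \ref{thm-unimodal} and \ref{thm-lc}. Some open problems are collected in Section \ref{sec-questions}.

\section{The last cut} \label{sec-last}

For $1 \leq k \leq n$, let $\rho_k$ be the first time at which the arrived edges form a spanning subgraph with $k$ components, so that $\rho_n=0$ and $\rho_1=T$. Let $R_k=T-\rho_k$ be the time that then remains, and let $w_k$ be the number of edges of $G$ that join different components at time $\rho_k$. Thus
$$
w_n \geq w_{n-1} \geq \cdots \geq w_2=W.
$$
Given the history of the process up to time $\rho_k$, the remaining waiting times of the edges that have not arrived are independent exponential variables with mean $1$. So for $k \geq 2$ the variable
$$
\xi_k = w_k(\rho_{k-1}-\rho_k)
$$
is exponential with mean $1$, and is independent of that history. In particular $\xi_n, \ldots, \xi_2$ are independent.

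Here is the idea of the proof. Once only $O(\log n)$ components remain, a union bound shows that $W$ times the remaining time is $O(\log n)$. So we want to know that this final stage takes up a reasonable fraction of $T$. If some earlier stage is slow, it is because few edges leave a typical component at that stage. But then some of those components will stay isolated for a good deal longer still. This limits the rate at which $R_k$ can grow with $k$.

We start with the union bound.

\begin{lemma} \label{lem-union}
For $2 \leq k \leq n$ and $y \geq 0$ we have $\Pr(WR_k>y) \leq 2^ke^{-y}$.
\end{lemma}

\begin{proof}
Condition on the history up to time $\rho_k$. Fewer than $2^k$ cuts contain no arrived edge. For each such cut $S$, let $\eta_S$ be the further time that passes before an edge of $S$ arrives. Then $\Pr(|S|\eta_S>y)=e^{-y}$. The last cut is one of these $S$, and it has $|S|=W$ and $\eta_S=R_k$.
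\end{proof}

To bound $R_k$ from below we use the following case of Finner's generalization of H\"older's inequality \cite{Finner}. Suppose that each of the events $A_1, \ldots, A_k$ is determined by a subset of a finite family of independent random variables, and that each variable lies in at most two of these subsets. Then
\begin{equation} \label{eq-finner}
\Pr(A_1 \cap \cdots \cap A_k) \leq \prod_{v=1}^k \Pr(A_v)^{1/2}.
\end{equation}

\begin{lemma} \label{lem-slow}
If $1 \leq K < k \leq n$, then
$$
\Pr\left(R_k \leq \frac{k\log(k/K)}{2w_k}\right) \leq e^{-K/2}.
$$
\end{lemma}

\begin{proof}
Condition on the history up to time $\rho_k$, and set $x=k\log(k/K)/(2w_k)$. Let $d_v$ be the number of edges leaving the $v$th component, so that $\sum_v d_v=2w_k$. Let $A_v$ be the event that one of these $d_v$ edges arrives by time $\rho_k+x$. If $R_k \leq x$ then every $A_v$ occurs. An edge leaves at most two components, so by (\ref{eq-finner}) and the convexity of the exponential function this has probability at most
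$$
\prod_{v=1}^k \left(1-e^{-d_vx}\right)^{1/2} \leq \exp\left(-\frac12\sum_{v=1}^k e^{-d_vx}\right) \leq \exp\left(-\frac k2 e^{-2w_kx/k}\right)=e^{-K/2}. \qedhere
$$
\end{proof}

\begin{proof} (Theorem \ref{thm-last})
Set $K=\lceil 400\log n\rceil$. If $n \leq 3K$, then Lemma \ref{lem-union} with $k=n$ gives
$$
\Pr(TW>3K) \leq (2/e)^{3K} \leq e^{-K/2} \leq n^{-40},
$$
which suffices. So assume that $n>3K$. For $3K \leq k<n$ put
$$
a_k=\frac{2}{k\log(k/K)}, \qquad \mbox{and let} \qquad Z=\sum_{k=3K}^{n-1}a_k\xi_{k+1}.
$$
The $a_k$ are decreasing and satisfy $a_k \leq 2/k$, so
$$
\sum_k a_k \leq 1+\int_{3K}^n \frac{2\,dx}{x\log(x/K)} \leq 1+2\log\log n, \qquad \sum_k a_k^2 \leq \frac{4}{3K-1} \leq \frac2K.
$$
For $0 \leq y \leq 1/2$ we have $\E e^{y\xi_k}=1/(1-y) \leq e^{y+y^2}$. Since $Ka_k/4 \leq 1/6$, Markov's inequality applied to $e^{KZ/4}$ gives
$$
\Pr\left(Z > 1+\sum_k a_k\right) \leq \exp\left(\frac{K^2}{16}\cdot\frac2K-\frac K4\right)=e^{-K/8}.
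$$
Combining this with Lemmas \ref{lem-slow} and \ref{lem-union}, we find that outside an event of probability at most $e^{-K/8}+ne^{-K/2} \leq n^{-40}$ all of the following hold:
\begin{itemize}
\item $Z \leq 2+2\log\log n$;
\item $1/w_k \leq a_kR_k$ for each $k$ with $3K \leq k<n$;
\item $WR_{3K} \leq 3K$.
\end{itemize}
When they do, for $3K \leq k<n$ we have
$$
R_{k+1}=R_k+\frac{\xi_{k+1}}{w_{k+1}} \leq R_k+\frac{\xi_{k+1}}{w_k} \leq R_k\left(1+a_k\xi_{k+1}\right).
$$
Multiplying these inequalities gives $T=R_n \leq e^ZR_{3K}$, and so $TW \leq 3Ke^2\log^2 n$.
\end{proof}

\section{Cutset sequences} \label{sec-cutsets}

For a set $F$ of edges, define $c(F)$ as follows. If $G-F$ has exactly two components, then $c(F)$ is the size of the cut between them. Otherwise $c(F)=0$. A cutset $F$ then has exactly $|F|-c(F)$ edges $e$ for which $F\setminus\{e\}$ is still a cutset.

Given $i$ with $\lambda < i \leq m$, let $F$ be a uniformly random cutset of size $i$. Throughout this section we write
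$$
c=c(F), \qquad \mu=i-\E c, \qquad M=i-\lambda, \qquad j=m-i.
$$
A standard double count reduces log-concavity to a bound on the variance of $c$.

\begin{lemma} \label{lem-var}
We have $(j+1)C_{i-1}=\mu C_i$. If moreover $M \geq 2$ and
\begin{equation} \label{eq-criterion}
\Var(c) \leq \mu+\frac{\mu^2}{j+1},
\end{equation}
then $C_{i-1}^2 \geq C_{i-2}C_i$.
\end{lemma}

\begin{proof}
Put $X=i-c$. Every superset of a cutset is a cutset, so counting the nested pairs of cutsets of sizes $i-1$ and $i$ gives the first assertion.

Next count the cutsets of size $i$ together with an ordered pair of distinct edges whose joint removal from the cutset leaves a cutset. Each of the two edges can also be removed on its own, so
$$
(j+2)(j+1)C_{i-2} \leq C_i\,\E\left(X(X-1)\right)=C_i\left(\Var(c)+\mu^2-\mu\right).
$$
By (\ref{eq-criterion}) the right-hand side is at most $C_i\mu^2(j+2)/(j+1)$. Hence $C_{i-2}C_i \leq (\mu C_i/(j+1))^2=C_{i-1}^2$.
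\end{proof}

We will need the bound of Karger and Stein \cite{KS} on the number of small cuts. We repeat their argument, in order to have an explicit constant for non-integer exponents.

\begin{lemma} \label{lem-karger}
For real $x \geq \lambda$ there are at most $2n^{2x/\lambda}$ cuts of size at most $x$.
\end{lemma}

\begin{proof}
Put $\beta=2x/\lambda$ and $r=\lceil\beta\rceil$. If $n \leq r$ then there are at most $2^{r-1} \leq n^\beta$ cuts altogether, so suppose that $n>r$.

In the process of Section \ref{sec-last} we have $w_k \geq k\lambda/2$ for $k \geq 2$, and the edge arriving at time $\rho_{k-1}$ is uniform among the $w_k$ edges that join different components. So a given cut of size at most $x$ contains no arrived edge at time $\rho_r$ with probability at least
$$
\prod_{k=r+1}^n\left(1-\frac\beta k\right) \geq \prod_{k=r+1}^n\left(1-\frac rk\right)^{\beta/r}=\binom nr^{-\beta/r}.
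$$
At most $2^{r-1}$ cuts contain no arrived edge at that time. The number of cuts of size at most $x$ is therefore at most $2^{r-1}n^\beta/(r!)^{\beta/r}$. This is at most $2n^\beta$, because $r! \geq 2^{r-1}$ and $\beta \geq r-1$.
\end{proof}

We record two more observations. Put
$$
\theta=\frac{i-\lambda}{m-\lambda}=\frac{M}{M+j}.
$$
Considering the supersets of one minimum cut shows that $C_i \geq \binom{m-\lambda}{i-\lambda}$. So for any fixed set $S$ of at least $\lambda$ edges,
\begin{equation} \label{eq-contain}
\Pr(S \subseteq F) \leq \binom{m-|S|}{i-|S|}\Big/\binom{m-\lambda}{i-\lambda} \leq \theta^{|S|-\lambda}.
\end{equation}
Second, if $G-F$ has three or more components, then we may group them into three non-empty classes. Let $S_1$, $S_2$, $S_3$ be the cuts separating each class from the other two, labeled so that $|S_1| \leq |S_2| \leq |S_3|$. An edge between different classes lies in exactly two of these cuts, so
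\begin{equation} \label{eq-three}
S_1\cup S_2 \subseteq F \qquad \mbox{and} \qquad |S_1\cup S_2|=\frac{|S_1|+|S_2|+|S_3|}{2}.
\end{equation}

We can now prove the main estimate, which says that $c$ is close to $\lambda$.

\begin{lemma} \label{lem-main}
There is a constant $A_0$ such that for every graph and every $i$ with $\lambda<i<m$,
$$
\E(c-\lambda)^2 \leq A_0s^2\log^6 n, \qquad \mbox{where } s=\frac{m-\lambda}{j}=1+\frac Mj.
$$
\end{lemma}

\begin{proof}
If $n=2$ then $c=\lambda$ always. So let $n \geq 3$. Since $\lambda \leq 2m/n$, we have $m-\lambda \geq m/3$. Put $\tau=\log(1/\theta)$, and note that $\tau \geq 1-\theta=1/s$. All implied constants below are absolute.

\medskip

\noindent {\bf Case 1}, $\theta^\lambda \leq n^{-32}$: List the cuts in increasing order of size. If $S$ is the $t$th, then $t \leq 2n^{2|S|/\lambda}$ by Lemma \ref{lem-karger}, and so $\theta^{|S|/8} \leq n^{-4|S|/\lambda} \leq 4/t^2$. Summing over all cuts, we get
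\begin{equation} \label{eq-sum}
\sum_S \theta^{|S|/4} \leq \theta^{\lambda/8}\sum_S\theta^{|S|/8} \leq 7\theta^{\lambda/8}.
\end{equation}

The cuts in (\ref{eq-three}) all have size at least $\lambda$, so $|S_1\cup S_2|-\lambda \geq (|S_1|+|S_2|)/4$. By (\ref{eq-contain}) and (\ref{eq-sum}), the probability that $G-F$ has three or more components is at most $49\theta^{\lambda/4}$. This event therefore contributes at most $49\lambda^2e^{-\lambda\tau/4}=O(1/\tau^2)$ to $\E(c-\lambda)^2$.

Now consider outcomes in which $G-F$ has two components. Those with $c-\lambda \leq 10(\log n)/\tau$ contribute at most $100(\log^2 n)/\tau^2$ in total. By (\ref{eq-contain}), and since $x^2e^{-x/2}<3$ for $x \geq 0$, the outcomes in which the cut between the components is a given cut $S$ contribute at most
$$
(|S|-\lambda)^2\theta^{|S|-\lambda} \leq \frac{3}{\tau^2}\,\theta^{(|S|-\lambda)/2}.
$$
We sum this over the cuts with $|S|-\lambda>10(\log n)/\tau$. At most $2n^4$ of them have $|S| \leq 2\lambda$, and for each of these $\theta^{(|S|-\lambda)/2} \leq n^{-5}$. For the others $\theta^{(|S|-\lambda)/2} \leq \theta^{|S|/4}$, and (\ref{eq-sum}) applies. The sum is thus $O(1/\tau^2)$, and altogether $\E(c-\lambda)^2=O(s^2\log^2 n)$.

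\medskip

\noindent {\bf Case 2}, $\theta^\lambda>n^{-32}$: Here $\lambda<32s\log n$, so it is enough to bound $\E c^2$. Run the process of Section \ref{sec-last}. Let $F^*$ be the set of the last $i$ edges to arrive, and let $t^*$ be the time of the $j$th arrival. The set $F^*$ is uniform among sets of $i$ edges, and it is a cutset with probability
\begin{equation} \label{eq-likely}
\frac{C_i}{\binom mi} \geq \prod_{a=0}^{\lambda-1}\frac{i-a}{m-a} \geq \theta^\lambda>n^{-32}.
\end{equation}

The time $t^*$ is independent of the order of arrival, and hence of $F^*$. The expected number of arrivals by time $j/(2m)$ is at most $j/2$, so with probability at least $1/2$ we have $t^* \geq j/(2m) \geq 1/(6s)$.

Let $y \geq 0$. If $c(F^*)>6sy$, then there are exactly two components at time $t^*$, so $W=c(F^*)$ and $T>t^*$. If also $t^* \geq 1/(6s)$, then $TW>y$. By independence, $\Pr(c(F^*)>6sy) \leq 2\Pr(TW>y)$. Conditioning on $F^*$ being a cutset and using (\ref{eq-likely}), we obtain
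$$
\Pr(c>6sy) \leq 2n^{32}\Pr(TW>y).
$$
We bound the right-hand side using Theorem \ref{thm-last} when $B\log^3 n \leq y \leq 40n$, and using Lemma \ref{lem-union} (with $k=n$) when $y>40n$. This gives
\begin{align*}
\E\left(\frac{c}{6s}\right)^2 &= \int_0^\infty 2y\Pr(c>6sy)\,dy \\
&\leq B^2\log^6 n+2n^{-8}(40n)^2+2n^{32}2^n\int_{40n}^\infty 2ye^{-y}\,dy \\
&= B^2\log^6 n+O(1). \qedhere
\end{align*}
\end{proof}

For the rest of the section set $V=A_0\log^6 n$, enlarging $A_0$ if necessary so that $V \geq 1$ for all $n \geq 2$, and set $\Lambda=\lceil 16V\rceil$.

\begin{lemma} \label{lem-bulk}
For every graph, if $\lambda+\Lambda \leq i \leq m-\Lambda$ then $C_{i-1}^2 \geq C_{i-2}C_i$.
\end{lemma}

\begin{proof}
Both $M$ and $j$ are at least $\Lambda$, so $s \leq 2M/\Lambda \leq M/(8V)$. By Lemma \ref{lem-main} we have $|\E c-\lambda| \leq s\sqrt V \leq M/2$, and so $\mu \geq M/2$. Using Lemma \ref{lem-main} again,
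$$
\Var(c) \leq Vs^2 \leq \frac{Ms}{8} \leq \frac M2+\frac{M^2}{8j} \leq \mu+\frac{\mu^2}{j+1}.
$$
Now apply Lemma \ref{lem-var}.
\end{proof}

\begin{proof} (Theorem \ref{thm-unimodal})
If $n=2$ then $C_i=\binom{m-\lambda}{i-\lambda}$, which is unimodal. So let $n \geq 3$. Then $m-\lambda \geq m/3$, while $\Lambda=O(\log^6 m)$ because $n \leq m+1$. Taking $m_0$ large, we may assume that $m-\lambda \geq 4\Lambda$. We examine the ratios $r_i=C_i/C_{i-1}=(j+1)/\mu$ in three ranges.

If $\lambda<i<\lambda+\Lambda$, then $M<\Lambda$ and $j \geq 3\Lambda$, so $s \leq 2$. Lemma \ref{lem-main} gives $\mu \leq M+2\sqrt V \leq 2\Lambda$, and so $r_i \geq 1$.

If $\lambda+\Lambda \leq i \leq m-\Lambda$, then $r_i \leq r_{i-1}$ by Lemma \ref{lem-bulk}.

If $m-\Lambda<i \leq m$, we claim that $r_i \leq 1$. Suppose first that $n \geq \Lambda+3$. Deleting $i-1$ edges leaves too few edges to connect $G$, so $C_{i-1}=\binom{m}{i-1}$ and $C_i=\binom mi$, and $r_i=(j+1)/i \leq 1$. If instead $n<\Lambda+3$, then $n$, $\Lambda$ and $j$ are all bounded by an absolute constant. In that case, for $m_0$ large enough,
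$$
C_{i-1} \geq \binom{m-\lambda}{j+1} \geq \binom{\lceil m/3\rceil}{j+1} \geq \binom mj \geq C_i.
$$

Taken together, the three ranges show that once some $r_i$ is less than $1$, no later ratio exceeds $1$. This is unimodality.
\end{proof}

\begin{proof} (Theorem \ref{thm-lc}, Part 1)
Choose $n_0$ so that $n \geq \Lambda+3$ for all $n \geq n_0$. If $i>m-\Lambda$, then deleting $i-2$ edges leaves at most $n-2$ edges, so $C_{i-2}$, $C_{i-1}$ and $C_i$ are consecutive binomial coefficients. Together with Lemma \ref{lem-bulk}, this shows that $C_{i-1}^2 \geq C_{i-2}C_i$ for all $\lambda+\Lambda \leq i \leq m$. We may take $A=17A_0$.
\end{proof}

For Part 2 we need to look more closely at the cuts of size very near $\lambda$. We use a theorem of Nagamochi, Nishimura and Ibaraki \cite{NNI}: a graph on $n$ vertices has at most $\binom n2$ cuts of size strictly less than $4\lambda/3$.

\begin{proof} (Theorem \ref{thm-lc}, Part 2)
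By the proof of Part 1, it remains to show that $C_{i-1}^2 \geq C_{i-2}C_i$ when $2 \leq M<\Lambda$. Put $Y=c-\lambda$, so that $\mu=M-\E Y$. We have
$$
\Var(c)+\E Y=\E\left(Y(Y-1)\right)+2\E Y-(\E Y)^2 \leq \E\left(Y(Y-1)\right)+1.
$$
So (\ref{eq-criterion}) will follow from
\begin{equation} \label{eq-goal}
\E\left(Y(Y-1)\right) \leq M-1.
\end{equation}
For large $n$ we have $m-\lambda \geq \lambda(n/2-1) \geq 4n$, and hence
$$
\theta \leq \frac{M}{4n} \leq n^{-0.95}.
$$
Three kinds of outcome contribute to (\ref{eq-goal}). In what follows, $o(1)$ denotes a quantity tending to $0$ as $n \to \infty$, uniformly in $G$ and $i$.

First suppose that $Y \geq 3$. By Lemma \ref{lem-karger}, (\ref{eq-contain}) and the assumption $\lambda \geq 9$, these outcomes contribute at most
$$
\sum_{y \geq 3}y^2\cdot 2n^{2+2y/9}\,\theta^y \leq \sum_{y \geq 3}2y^2n^{2-0.72y}=o(1).
$$

Next suppose that $G-F$ has three or more components, so that $Y=-\lambda$. In the notation of (\ref{eq-three}), let $w=|S_1\cup S_2|$. Then $w=3\lambda/2+z$ for some $z \geq 0$, and $|S_1|+|S_2| \leq 4w/3$. Given $w$ there are at most $w$ choices for $|S_1|$, so by Lemma \ref{lem-karger} there are at most $4wn^{8w/(3\lambda)}$ choices for the pair $(S_1,S_2)$. By (\ref{eq-contain}), the probability that $F$ contains the union of such a pair is at most
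$$
4wn^{4+8z/27}\,n^{-0.95(\lambda/2+z)} \leq 4wn^{-0.03\lambda-0.6z},
$$
where we have again used $\lambda \geq 9$. Summing over $w$ and multiplying by $\lambda(\lambda+1)$, we see that these outcomes contribute $O(\lambda^3n^{-0.03\lambda})=o(1)$.

Finally suppose that $Y=2$. Since $\lambda+2<4\lambda/3$, the theorem of \cite{NNI} and (\ref{eq-contain}) give $\Pr(Y=2) \leq \binom n2\theta^2 \leq M^2/32$.

Altogether, for every integer $M$ with $2 \leq M<\Lambda$,
$$
\E\left(Y(Y-1)\right) \leq \min\left\{2,\frac{M^2}{16}\right\}+o(1) \leq M-\frac32+o(1).
$$
This gives (\ref{eq-goal}) once $n_0$ is large enough.
\end{proof}

\section{Questions and problems} \label{sec-questions}

Theorem \ref{thm-unimodal} leaves only finitely many candidates for a graph whose cutset sequence is not unimodal. We know of no such graph.

\begin{prob}
Remove the lower bound on the number of edges from Theorem \ref{thm-unimodal}.
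\end{prob}

For log-concavity, the hypothesis $\lambda \geq 9$ was used to show that, near the start of the sequence, almost every cutset leaves two components separated by a cut of size at most $\lambda+2$. This can fail for small $\lambda$. For example, if each edge of $K_4$ is replaced by a path of the same large length, then a positive proportion of the cutsets of size $4$ leave three or more components.

\begin{question}
Is the cutset sequence of every sufficiently large graph with $\lambda \leq 8$ log-concave?
\end{question}

Two of the three logarithms in Theorem \ref{thm-last} come from comparing $T$ with the length of the final stage of the process. An improvement here would lower the exponent in Part 1 of Theorem \ref{thm-lc}.

\begin{question}
Does Theorem \ref{thm-last} hold with $\log n$ in place of $\log^3 n$?
\end{question}

The essential property of graphs in Section \ref{sec-last} is that an edge leaves at most two components. The example in the introduction shows that some such property is needed.

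\begin{prob}
Determine which minor-closed classes of matroids contain only finitely many members whose cutset sequence is not unimodal. In particular, do the regular matroids form such a class?
\end{prob}

\end{document}
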